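# The inverse-square gap law in the adiabatic theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the error in adiabatic ground-state evolution is at most $20\Lambda/(Tg^2)$. Here $T$ is the running time, $g$ is the minimal gap, and $\Lambda=\max\|H'\|+\int\|H''\|$. This establishes the inverse-square law for every twice continuously differentiable path. The best previous running times were $g^{-5/2}$ for such paths and $g^{-2}\log(1/g)$ for analytic paths. We also prove the local form of the law: for a simple ground state with gap $\Delta(s)$, a suitable schedule needs time only $O(\int\Delta(s)^{-2}ds)$. For excited states the law is false. For the $m$-th excited level of a linear interpolation, the worst-case time for error $\varepsilon$ is exactly of order $g^{-2}\bigl(\varepsilon^{-1}+\log\min\{m+1,1/g\}\bigr)$.

## 1. Introduction

Adiabatic theorems say that slow evolution follows a spectral subspace. Schmid [20] proves such theorems in great generality, with error $O(1/T)$ when there is a uniform gap. The constant depends on the path and deteriorates as the gap closes. This paper determines, for self-adjoint Hamiltonians, how slow the evolution has to be.

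### Setting

Let $H(0)$ be self-adjoint and bounded below, with domain $\mathcal D$ in a Hilbert space of dimension at least two. Let $H(s)-H(0)$, $s\in[0,1]$, be bounded, self-adjoint and $C^2$ in norm. Put
$$a=\max_s\|H'(s)\|,\qquad b=\int_0^1\|H''(s)\|\,ds,\qquad \Lambda=a+b .$$
For the linear interpolation $(1-s)H_0+sH_1$, we have $\Lambda=\|H_1-H_0\|$. Write
$$E(s)=\inf\sigma(H(s)),\qquad K=H-E\ge0,\qquad \Delta=\inf\bigl(\sigma(K)\setminus\{0\}\bigr).$$

When $\inf\Delta>0$, let $P$ be the projection onto $\ker K$, which may have any dimension. Let $\psi$ be Kato's parallel transport [14] of a unit ground state $\psi(0)$, defined by $\psi'=[P',P]\psi$. Then $P\psi=\psi$ and $\psi'=P'\psi\perp\operatorname{Ran}P$.

A *schedule* is a continuous nondecreasing map $t\mapsto s(t)$ from $[0,T]$ onto $[0,1]$. The *uniform* schedule is $s=t/T$. For the solution of $i\dot\phi=H(s(t))\phi$ with $\phi(0)=\psi(0)$, define
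$$\operatorname{err}=\max_{0\le t\le T}\Bigl\|\phi(t)-e^{-i\int_0^tE(s(t'))dt'}\psi(s(t))\Bigr\|.$$
This bounds the transition amplitude $\|(1-P)\phi\|$. Throughout, $C$, $c$ and all implied constants are universal.

### Previous results

The standard rule, on which adiabatic quantum computation was founded [8], is that $T$ of order $g^{-2}$ suffices when $\Delta\ge g$. See [1] for its history. For the uniform schedule, fixed error and fixed bounds on the derivatives, the known sufficient running times are as follows.

| Source | Path | Level | Time |
|---|---|---|---|
| Jansen–Ruskai–Seiler [12] | $C^2$ | any | $g^{-3}$ |
| Elgart–Hagedorn [7] | Gevrey of order $\alpha>1$, flat at the endpoints | any | $g^{-2}\log^{6\alpha}(1/g)$ |
| Cunningham [4] | $C^2$ | ground | $g^{-5/2}$ |
| Cunningham [4] | analytic, including linear | ground | $g^{-2}\log(1/g)$ |

Cunningham [4, §4] suggests that the logarithm may be necessary for ground states, even for linear interpolation. Chiang, Xu and Somma [3] obtain cost $g^{-2}$ for a different, randomized evolution.

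The local form of the rule [6, 19] says that a schedule adapted to the gap needs time of order $\int\Delta^{-2}ds$. The rigorous results in this direction [5, 10, 11, 12] treat particular models or impose conditions on the shape of the gap function.

### New results

**Theorem 1 (inverse-square law).** *If $\Delta\ge g>0$, then the uniform schedule satisfies, for every $T>0$,*
$$\operatorname{err}\le\frac{20\,\Lambda}{Tg^2}.$$

So no logarithm is needed for ground states. The term $b$ cannot be omitted from $\Lambda$, because of resonant driving [16, 1].

For a positive Lipschitz function $\gamma$ on $[0,1]$, put $\Gamma(\gamma)=\|\gamma'\|_\infty+\operatorname{Var}\gamma'$, where $\operatorname{Var}$ is the total variation.

**Theorem 2 (local law and optimality).**

(a) *Let $\Delta\ge\gamma$ and $\Lambda+\Gamma(\gamma)\le M$, with $0<M<\infty$. For every $\varepsilon>0$ there is an explicit schedule, depending only on $\gamma,M,\varepsilon$, such that*
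$$\operatorname{err}\le\varepsilon,\qquad T\le\frac{CM}{\varepsilon}\int_0^1\frac{ds}{\gamma(s)^2}.$$
*If the ground state is simple, then $\Gamma(\Delta)\le10\Lambda$. Hence time $C\Lambda\varepsilon^{-1}\int_0^1\Delta^{-2}ds$ suffices, whatever the shape of the gap.*

(b) *Let $0<\gamma\le\lambda$, $|\gamma'|\le\lambda$ and $0<\varepsilon\le1/20$. Suppose a schedule keeps $\|(1-P)\phi\|\le\varepsilon$ at all times for every linear interpolation of $2\times2$ matrices with $\Lambda=\lambda$ and $\Delta\ge\gamma$. Then*
$$T\ge\frac{\lambda}{60\,\varepsilon}\int_0^1\frac{ds}{\gamma(s)^2}.$$

Taking $\gamma\equiv g$ in (b) shows that Theorem 1 is optimal up to its constant.

For excited states, let $\mathcal C(g,m)$ be the class of Hermitian matrix paths $H(s)=H_0+sV$, of any size, satisfying two conditions: $\|V\|\le1$, and $E_m(s)$ stays at distance at least $g$ from all other eigenvalues. Here $E_0\le E_1\le\cdots$ are counted with multiplicity.

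Let $P_m$ be the corresponding eigenprojection, and let $iU_T'=THU_T$, $U_T(0)=1$. Define $T_*(g,m,\varepsilon)$ as the infimum of those $T_0$ for which
$$\max_s\|(1-P_m(s))U_T(s)P_m(0)\|\le\varepsilon\quad\text{for all }T\ge T_0\text{ and all }H\in\mathcal C(g,m).$$

**Theorem 3 (the exact order for every level).** *For $0<g\le1$, $m\ge0$ and $0<\varepsilon\le1/20$,*
$$T_*(g,m,\varepsilon)\asymp\frac1{g^2}\Bigl(\frac1\varepsilon+\log\min\{m+1,\,1/g\}\Bigr).$$
*Moreover, for large even $N$ and $g=N^{-12}$, there is a single path in $\mathcal C(g,N/2)$ such that*
$$\|P_{N/2}(1)U_T(1)P_{N/2}(0)\|^2\le C/N\qquad\text{for all }0<T\le\frac{\log(1/g)}{24\pi g^2}.$$

Finally, the method applies to ground states without a gap, the setting of [2, 20, 21].

**Theorem 4 (no gap).** *Let $\psi$ be any $C^1$ path of unit vectors with $K\psi=0$, and use it to define $\operatorname{err}$. For the uniform schedule and every $\eta>0$,*
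$$\operatorname{err}\le3\int_0^1\|\eta(K+\eta)^{-1}\psi'\|\,ds+\frac{15\,\Lambda}{T\eta^2}.$$

The integral tends to zero with $\eta$ whenever $\psi'\perp\ker K$ almost everywhere. Unlike the quantitative gapless theorems in [20, 21], this bound needs no second derivative of the eigenprojection.

**The main idea.** The usual proof loses a power of $g$ by estimating $K'$ in norm. For a ground state, the functions $s\mapsto\langle\chi,K(s)\chi\rangle$ are nonnegative, and their second derivatives have a common integrable upper bound. They therefore cannot often be both small and steep. A Riccati equation makes this quantitative for all vectors $\chi$ at once.

## 2. The Riccati estimate

The results of this section hold on any compact interval, with $a,b,\Lambda$ defined on that interval. No gap is needed. We assume only that there is a $C^1$ path $\psi$ of unit vectors with $K\psi=0$.

The first lemma is second-order perturbation theory. It was used to bound the length of the ground-state path in [3], and subsequently in [4, 11].

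**Lemma 5.** *The function $E$ is $C^2$, $|E'|\le a$, and $K\psi'=-K'\psi$. The function $\mu=\|H''\|-E''$ satisfies*
$$2\|K^{1/2}\psi'\|^2\le\mu,\qquad K''\le\mu,\qquad\int\mu\le2a+b\le 2\Lambda. \tag{1}$$

*Proof.* The identity
$$(E(t)-E(s))\langle\psi(s),\psi(t)\rangle=\langle\psi(s),(H(t)-H(s))\psi(t)\rangle$$
gives $E'=\langle\psi,H'\psi\rangle$. So $E\in C^2$ and $|E'|\le a$. Next,
$$K(s)(\psi(t)-\psi(s))=-(K(t)-K(s))\psi(t).$$
Since $K(s)$ is closed, $\psi'\in\mathcal D$ and $K\psi'=-K'\psi$. Using $\operatorname{Re}\langle\psi',\psi\rangle=0$, we get
$$E''=\langle\psi,H''\psi\rangle+2\operatorname{Re}\langle\psi',K'\psi\rangle=\langle\psi,H''\psi\rangle-2\|K^{1/2}\psi'\|^2 .$$
This proves the first inequality. The second follows from $K''=H''-E''$, and the third from $|E'|\le a$. ∎

**Lemma 6 (Riccati comparison).** *Let $q\ge0$ be continuous on $[\alpha,\beta]$, and let $A_\pm\ge0$. The problems*
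$$w_+'=q-w_+^2,\quad w_+(\alpha)=A_+,\qquad\qquad -w_-'=q-w_-^2,\quad w_-(\beta)=A_-$$
*have nonnegative solutions on $[\alpha,\beta]$, and $\int w_\pm^2\le A_\pm+\int q$. If $f>0$ is $C^2$ and*
$$f''\le qf,\qquad f'(\alpha)\le A_+f(\alpha),\qquad -f'(\beta)\le A_-f(\beta),$$
*then $|f'|\le wf$, where $w=\max\{w_+,w_-\}$.*

*Proof.* Variation of constants in $w_+'+w_+\cdot w_+=q$ gives $w_+\ge0$. Also $w_+\le A_++\int q$, so the solution exists on the whole interval. Integrating the equation bounds $\int w_+^2$.

The function $u=f'/f$ satisfies $u'\le q-u^2$. Hence
$$(u-w_+)'\le-(u+w_+)(u-w_+).$$
Since $u(\alpha)\le w_+(\alpha)$, it follows that $u\le w_+$. Reversing the interval gives the statements for $w_-$, including $-u\le w_-$. ∎

The next proposition is the key step. It is an integrated operator analogue of Glaeser's inequality for nonnegative functions [9].

**Proposition 7.** *For every $\eta>0$ there is a continuous function $w\ge0$ such that, as quadratic forms,*
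$$\pm K'\le w\,(K+\eta),\qquad\text{and}\qquad\int w^2\le\frac{8\Lambda}{\eta}. \tag{2}$$

*Proof.* Fix a unit vector $\chi\in\mathcal D$ and put $f(s)=\langle\chi,K(s)\chi\rangle+\eta$. Then $f\ge\eta$, $|f'|\le2a$, and $f''\le\mu\le(\mu/\eta)f$.

Apply Lemma 6 with $q=\mu/\eta$ and $A_\pm=2a/\eta$. The resulting $w$ does not depend on $\chi$, which gives the form inequality. Finally, $\int w^2\le\int(w_+^2+w_-^2)\le2(4a+b)/\eta$. ∎

The trivial choice $w=2a/\eta$ would only give $\int w^2$ of order $\eta^{-2}$.

## 3. Proofs of Theorems 1 and 4

Consider a schedule $\dot s=v(s)$, where $v>0$ is continuous and piecewise $C^1$. Remove the dynamical phase and use $s$ as the variable. The equation becomes $i\phi'=K\phi/v$.

Let $X$ be a $C^1$ path of vectors in $\mathcal D$ with $KX$ continuous. Then $\xi=\psi+ivX$ satisfies
$$i\xi'-K\xi/v=i(\psi'-KX)-(vX)'.$$
Duhamel's formula and unitarity give
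$$\operatorname{err}\le2\max\|vX\|+\int_0^1\bigl(\|\psi'-KX\|+\|(vX)'\|\bigr)\,ds. \tag{3}$$

Suppose first that $\inf\Delta>0$. Let $R$ be the inverse of $K$ on $\ker P$, extended by zero. By their contour integral representations, $P$ and $R$ are $C^2$ as bounded operators into $\mathcal D$ with the graph norm. This justifies the differentiations below. Put
$$X=R\psi',\qquad\omega=\|R^{1/2}K'R^{1/2}\|.$$
Then $KX=\psi'$.

**Lemma 8.** *At any point $s$, and for any $0<\gamma\le\Delta(s)$,*
$$\|X\|\le\frac a{\gamma^2},\qquad\|X\|\le\frac{\sqrt{\mu/2}}{\gamma^{3/2}},\qquad\|X'\|\le\frac{\|H''\|+\mu/2}{\gamma^2}+\frac{3\,\omega\sqrt{\mu/2}}{\gamma^{3/2}}.$$

*Proof.* We have $X=-R^2H'\psi=R^{3/2}K^{1/2}\psi'$. With (1), this gives the first two bounds.

Every unit vector in $\operatorname{Ran}P(s)$ lies on a parallel-transported path. So (1) also gives $\|P'\|=\|P'P\|\le\sqrt{\mu/(2\gamma)}$.

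Differentiating $KX=\psi'$, $PX=0$ and $K\psi'=-K'\psi$ yields
$$KX'=\psi''-K'X,\qquad PX'=-P'X,\qquad K\psi''=-K''\psi-2K'\psi'.$$
Therefore
$$X'=-R^2H''\psi-P'X-2R^2K'\psi'-RK'R\psi'.$$
The first two terms have norms at most $\|H''\|/\gamma^2$ and $\mu/(2\gamma^2)$. For the others, write
$$R^2K'\psi'=R^{3/2}(R^{1/2}K'R^{1/2})K^{1/2}\psi',\qquad RK'R\psi'=R^{1/2}(R^{1/2}K'R^{1/2})RK^{1/2}\psi'.$$
Each has norm at most $\omega\gamma^{-3/2}\sqrt{\mu/2}$. ∎

**Proof of Theorem 1.** Apply Proposition 7 with $\eta=g$. On $\ker P$ we have $K+g\le2K$, so $\omega\le2w$. By (1), (2) and Cauchy–Schwarz,
$$\int_0^1 w\sqrt{\mu/2}\le\sqrt8\,\Lambda g^{-1/2}.$$
Now use (3) with $v=1/T$, and Lemma 8 with $\gamma=g$:
$$Tg^2\operatorname{err}\le2a+b+(a+b/2)+6\sqrt8\,\Lambda\le(3+6\sqrt8)\Lambda\le20\Lambda.\qquad∎$$

**Proof of Theorem 4.** We may assume $T\eta^2\ge2\Lambda$, since $\operatorname{err}\le2$. As in [21, 20], we regularize the resolvent. Put
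$$G=(K+\eta)^{-1},\qquad X=G^2K\psi'=-G^2K'\psi.$$
Then $X$ is $C^1$ and $\|X\|\le2a/\eta^2$. Moreover
$$\|\psi'-KX\|=\|(1+KG)\,\eta G\psi'\|\le2\|\eta G\psi'\|.$$
Using $G'=-GK'G$ and $\psi'=GK\psi'+\eta G\psi'$, we find
$$X'=-GK'G^2K\psi'-2G^2K'GK\psi'-G^2K'\,\eta G\psi'-G^2K''\psi.$$
By (2), $\|G^{1/2}K'G^{1/2}\|\le w$. Also $\|G^{1/2}K\psi'\|\le\sqrt{\mu/2}$ and $\|K''\|\le2\|H''\|+\mu$. Hence
$$\|X'\|\le3\eta^{-3/2}w\sqrt{\mu/2}+2a\eta^{-2}\|\eta G\psi'\|+\eta^{-2}(2\|H''\|+\mu).$$
Insert these bounds in (3) with $v=1/T$. The result follows from $2a\le T\eta^2$ and $6a+3b+3\sqrt8\,\Lambda\le15\Lambda$. ∎

## 4. Proof of Theorem 2

### The schedule

Extend $\gamma$ affinely past the endpoints, mollify it, and subtract a small constant. This gives a smooth function between $\gamma/2$ and $\gamma$ without increasing $\Gamma$. So we may assume that $\gamma$ is smooth.

We will use the speed $v=\delta y\gamma^{3/2}$, where $y$ is a piecewise linear version of $\sqrt\gamma$. This modifies the rule $v\propto\gamma^2$ of [6, 19].

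**Lemma 9.** *There is a positive, continuous, piecewise linear function $y$, depending only on $\gamma$ and $M$, such that*
$$y^2\le3\gamma,\qquad\int_0^1y'^2\le5M,\qquad\int_0^1\frac{ds}{y\gamma^{3/2}}\le6\int_0^1\frac{ds}{\gamma^2}.$$

*Proof.* Let $\kappa=\min\{M,\min\gamma\}$ and $s_0=0$. Given $s_j<1$, put $\sigma_j=\max\{\kappa,|\gamma'(s_j)|\}$. Let $s_{j+1}$ be the first later point with $|\gamma'(s_{j+1})-\gamma'(s_j)|=\sigma_j/2$, or $1$ if there is none.

Every interval $I_j=[s_j,s_{j+1}]$ except possibly the last contributes at least $\sigma_j/2\ge\kappa/2$ to $\operatorname{Var}\gamma'$. So the process terminates, and
$$\sum_j\sigma_j\le2\operatorname{Var}\gamma'+M\le3M.$$

Let $y$ interpolate $\sqrt\gamma$ linearly between the points $s_j$. Since $|\gamma'|\le3\sigma_j/2$ on $I_j$,
$$\int_{I_j}y'^2=\frac{\bigl(\sqrt{\gamma(s_{j+1})}-\sqrt{\gamma(s_j)}\bigr)^2}{|I_j|}\le\frac{|\gamma(s_{j+1})-\gamma(s_j)|}{|I_j|}\le\tfrac32\sigma_j.$$
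This proves the second claim.

We check the other two on each $I_j$. Let $\gamma_-$ and $\gamma_+$ be the minimum and maximum of $\gamma$ there, so that $\gamma_-\le y^2\le\gamma_+$. If $\sigma_j=\kappa$, then $\gamma_+\le\frac52\gamma_-$, and both claims follow.

Otherwise $\gamma$ is monotone on $I_j$, with $\sigma_j/2\le|\gamma'|\le3\sigma_j/2$. At distance $d$ from the endpoint where $\gamma=\gamma_-$, convexity of $y^2$ gives
$$y^2\le\gamma_-+\tfrac32\sigma_jd\le3\gamma.$$
Changing variables from $s$ to $\gamma$ gives
$$\int_{I_j}\frac{ds}{y\gamma^{3/2}}\le\frac4{\sigma_j}\gamma_-^{-1/2}\bigl(\gamma_-^{-1/2}-\gamma_+^{-1/2}\bigr)\le\frac4{\sigma_j}\bigl(\gamma_-^{-1}-\gamma_+^{-1}\bigr)\le6\int_{I_j}\frac{ds}{\gamma^2}.\qquad∎$$

### Proof of (a)

Apply Lemma 6 with
$$q=\frac{\mu+|\gamma''|}\gamma,\qquad A_+=\frac{2M}{\gamma(0)},\qquad A_-=\frac{2M}{\gamma(1)}.$$
Its hypotheses hold both for $f=\gamma$ and for $f=\langle\chi,K\chi\rangle+\gamma$, where $\chi\in\mathcal D$ is any unit vector. Consequently $|\gamma'|\le w\gamma$ and $\pm K'\le w(K+2\gamma)$. In particular, $\omega\le3w$.

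Multiply the equation for $w_+$ by $y^2$ and integrate by parts:
$$\int y^2w_+^2\le\int y^2q+y(0)^2A_++2\int yy'w_+\le6M+6M+\tfrac12\int y^2w_+^2+2\int y'^2.$$
Thus $\int y^2w_+^2\le44M$. The same holds for $w_-$, so $\int y^2w^2\le88M$.

Take $v=\delta y\gamma^{3/2}$. Then $v\le\sqrt3\,\delta\gamma^2$ and $|v'|\le\delta\gamma^{3/2}(|y'|+\frac32yw)$. For $X=R\psi'$, Lemma 8 gives $\|vX\|\le\sqrt3\,\delta a$ and
$$\|(vX)'\|\le\delta\Bigl[\bigl(|y'|+\tfrac{21}2yw\bigr)\sqrt{\mu/2}+\sqrt3\,\bigl(\|H''\|+\mu/2\bigr)\Bigr].$$
By Cauchy–Schwarz and (3), $\operatorname{err}\le C\delta M$. Choose $\delta=\varepsilon/(CM)$. Lemma 9 then gives the required bound on $T=\int_0^1ds/v$.

It remains to bound $\Gamma(\Delta)$ for a simple ground state. The min–max principle gives $|\Delta'|\le2a$, and
$$\Sigma:=2E+\Delta=\inf\bigl(\langle\chi_1,H\chi_1\rangle+\langle\chi_2,H\chi_2\rangle\bigr),$$
where the infimum is over orthonormal pairs in $\mathcal D$.

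Choose $B$ with $B''=\|H''\|$. Then $\Sigma$ is $2a$-Lipschitz, and $\Sigma-2B$ is concave, being an infimum of concave functions. Hence $\operatorname{Var}\Sigma'\le(4a+2b)+2b=4\Lambda$. The same argument applies to $2E$. So $\Gamma(\Delta)\le2a+8\Lambda\le10\Lambda$. ∎

### Proof of (b)

By scaling, take $\lambda=1$. For $u\in[0,1]$, use the Pauli matrices to define
$$H_u(s)=(s-u)\sigma_z+\gamma(u)\sigma_x.$$
Its gap is $2\sqrt{(s-u)^2+\gamma(u)^2}\ge\gamma(u)+|s-u|\ge\gamma(s)$.

Let $T_u$ be the time that the schedule spends in
$$J_u=\{s\in[0,1]:|s-u|\le\gamma(u)/2\}.$$
This interval contains $u$ and at least one of $u\pm\gamma(u)/2$. The ground-state projections at these two points are at distance $\sin(\frac12\arctan\frac12)>0.22$.

Let $\rho$ be the projection onto the evolving state. By hypothesis $\|\rho-P\|\le\varepsilon$. While $s\in J_u$,
$$\|\dot\rho\|=\|[H_u,\rho-P]\|\le\sqrt5\,\gamma(u)\varepsilon.$$
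So $\sqrt5\,\gamma(u)\varepsilon T_u\ge0.22-2\varepsilon$, which implies $T_u\ge1/(20\varepsilon\gamma(u))$.

If $s\in J_u$, then $\frac12\gamma(u)\le\gamma(s)\le\frac32\gamma(u)$, and therefore $|u-s|\le\gamma(s)$. It follows that $\int_{\{u:\,s\in J_u\}}du/\gamma(u)\le3$. By Fubini's theorem,
$$3T\ge\int_0^1\frac{T_u}{\gamma(u)}\,du\ge\frac1{20\varepsilon}\int_0^1\frac{du}{\gamma(u)^2}.\qquad∎$$

## 5. Theorem 3: the upper bound

**Proposition 10.** *Let $H(s)=H_0+sV$ be Hermitian matrices with $\|V\|\le1$ and $E_k-E_{k-1}\ge g$. Let $P$ now denote the projection onto the lowest $k$ levels. With $\tau=Tg^2$,*
$$\max_s\|U_T(s)P(0)U_T(s)^*-P(s)\|\le C/\tau+C\min\{k,1/g\}\,e^{-c\tau}.$$

The projection $P_m$ is the difference of these projections for $k=m+1$ and $k=m$. The cases $P=0$ and $P=1$ are trivial. So the proposition implies the upper bound in Theorem 3.

The proof uses a superadiabatic iteration with Cauchy estimates, in the manner of [17, 13, 18]. The new point is that Proposition 7, applied to $k$ free fermions, bounds the prefactor by $k$.

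*Proof.* We may assume that $\tau$ exceeds a large constant. Put $x=s/g\in J=[0,1/g]$ and $h(x)=H(gx)/g$. Then $h'=V$, the gap is at least $1$, and the equation is $i\phi'=\tau h\phi$. Primes now refer to $x$.

**Step 1: an analytic moving frame.** Fix $x\in J$, and let $\zeta$ lie on the vertical line through the middle of the gap of $h(x)$. For complex $z$ with $|z-x|<1/4$, a Neumann series gives
$$\|(\zeta-h(z))^{-1}\|\le2\bigl(\tfrac14+|\operatorname{Im}\zeta|^2\bigr)^{-1/2}.$$
Hence $P$ extends holomorphically to the $1/4$-neighbourhood of $J$. Its derivative is the integral of $(2\pi i)^{-1}(\zeta-h)^{-1}V(\zeta-h)^{-1}$ along that line. So $\|P'\|$ and $\|P\|$ are at most $C$.

On this neighbourhood solve $\Omega'=[P',P]\Omega$ with $\Omega(0)=1$. Then $\Omega$ is unitary on $J$, $\|\Omega^{\pm1}\|\le C$, and $\Omega^{-1}P\Omega=P(0)$. With respect to $\operatorname{Ran}P(0)\oplus\ker P(0)$, write
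$$D=\Omega^{-1}h\Omega=\begin{pmatrix}h_-&0\\0&h_+\end{pmatrix},\qquad S=\Omega^{-1}\Omega'=\begin{pmatrix}0&-\widetilde W\\W&0\end{pmatrix}.$$
Here $\widetilde W(z)=W(\bar z)^*$ and $\|S\|\le C$. For maps $Y:\operatorname{Ran}P(0)\to\ker P(0)$, define
$$\mathcal LY=h_+Y-Yh_-.$$

The matrix $\widehat V=\Omega^{-1}V\Omega=D'+[S,D]$ has norm at most $C$ and satisfies $\widehat V'=[\widehat V,S]$. Its lower left block is $-\mathcal LW$. Taking diagonal and lower left blocks gives
$$\|D'\|\le C,\qquad\|D''\|\le C\|S\|,\qquad\mathcal LW'=-2\mathcal L'W. \tag{4}$$

For $x\in J$ we have $\mathcal L(x)^{-1}Y=\int_0^\infty e^{-th_+}Ye^{th_-}dt$, which has norm at most $\|Y\|$. So there is a universal $r\in(0,1/4)$ such that
$$\|\mathcal L(z)^{-1}Y\|\le2\|Y\|\qquad\text{for }|z-x|\le r. \tag{5}$$
For the Hilbert–Schmidt inner product, with norm $\|\cdot\|_2$, the operators $\mathcal L(x)$ and $\mathcal L'(x)$ are self-adjoint, and $\mathcal L(x)\ge1$.

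**Step 2: fermions.** For a matrix $A$, let $A^{(k)}$ be the sum of its actions on the $k$ factors of the $k$-th exterior power. The path $h^{(k)}$ is affine, its derivative has norm at most $k$, and its ground-state gap is at least $1$. Its parallel-transported ground state is $\Psi=\Omega e_1\wedge\dots\wedge\Omega e_k$, where $(e_i)$ is an orthonormal basis of $\operatorname{Ran}P(0)$.

Apply Section 2 on $J$ to $\mathbf K=h^{(k)}-\operatorname{tr}(hP)$, with $\eta=1$. We obtain functions $\mu,w$ with
$$\int_J(\mu+w^2)\le10k.$$

For $x\in J$, the map $\iota Y=(\Omega Y\Omega^{-1})^{(k)}\Psi$ is an isometry from the Hilbert–Schmidt maps onto the states with exactly one particle in $\ker P$. It satisfies
$$\Psi'=\iota W,\qquad\mathbf K\,\iota Y=\iota\mathcal LY,\qquad\langle\iota Y,\mathbf K'\iota Y\rangle=\langle Y,\mathcal L'Y\rangle.$$
The last two identities follow from $[A^{(k)},B^{(k)}]=[A,B]^{(k)}$. In the last one, the off-diagonal part of $V$ contributes nothing, because it changes the number of particles in $\ker P$. Now (1) and (2) give, on $J$,
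$$\|\mathcal L^{1/2}W\|_2^2\le\mu/2,\qquad\pm\mathcal L'\le2w\mathcal L. \tag{6}$$

**Step 3: estimates on a disc.** Put $\beta=\min\{1,\mu+w^2\}$, so that $\int_J\beta\le\min\{10k,1/g\}$. We claim that, for $x\in J$,
$$\|(\mathcal L^{-1}W)'(z)\|+\|S(z)\|^2\le C\beta(x)\qquad\text{for }|z-x|\le r. \tag{7}$$
By (4) and (5) the left side is at most $C$. It remains to bound it by $C(\mu(x)+w(x)^2)$.

Put $\mathcal L_0=\mathcal L(x)$ and $\mathcal A(z)=\mathcal L_0^{-1/2}\mathcal L(z)\mathcal L_0^{-1/2}$, acting on the Hilbert–Schmidt space. By (4) and (6),
$$\mathcal A(x)=1,\qquad\|\mathcal A'\|\le C,\qquad\|\mathcal A'(x)\|\le2w(x),\qquad\|\mathcal A''\|\le C\|S\|.$$
After decreasing the universal constant $r$, we have $\|\mathcal A^{-1}\|\le2$ on the disc.

By (4), $B=\mathcal L_0^{1/2}W$ satisfies $B'=-2\mathcal A^{-1}\mathcal A'B$. Gronwall's inequality and (6) give $\|B\|_2\le C\sqrt{\mu(x)}$ on the disc. The disc is invariant under conjugation, so also $\|S\|\le C\sqrt{\mu(x)}$. Therefore $\|\mathcal A'\|\le2w(x)+C\sqrt{\mu(x)}$ on the disc.

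Finally, $\mathcal L^{-1}W=\mathcal L_0^{-1/2}\mathcal A^{-1}\mathcal L_0^{-1}B$. Its derivative has norm at most $C\|\mathcal A'\|\,\|B\|_2$. This proves (7).

**Step 4: iteration.** Define
$$F(Z)=Z'+i\tau\mathcal LZ+W+Z\widetilde WZ.$$
Starting from $Z_0=0$, put $F_n=F(Z_n)$, $Y_n=(i/\tau)\mathcal L^{-1}F_n$ and $Z_{n+1}=Z_n+Y_n$. Then $F_0=W$ and
$$F_{n+1}=Y_n'+Y_n\widetilde WZ_{n+1}+Z_n\widetilde WY_n. \tag{8}$$

Fix $x\in J$. For $1\le n\le n_*:=1+\lfloor r\tau/16\rfloor$, let $|\cdot|_n$ be the supremum of the operator norm on the disc about $x$ of radius $r-8(n-1)/\tau$. We have $|Z_1|_1\le C/\tau$. By (7) and (8), $|F_1|_1\le C\beta(x)/\tau\le\beta(x)$.

Suppose that $n<n_*$ and $|F_j|_j\le2^{1-j}\beta(x)$ for $1\le j\le n$. By (5), $|Y_j|_j\le2|F_j|_j/\tau$. Summing shows that $|Z_n|_n$ and $|Z_{n+1}|_n$ are at most $(C+4)/\tau$. Cauchy's estimate gives
$$|Y_n'|_{n+1}\le\frac\tau8|Y_n|_n\le\frac14|F_n|_n.$$
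The other terms of (8) are at most $C\tau^{-2}|F_n|_n\le\frac14|F_n|_n$. So $|F_{n+1}|_{n+1}\le\frac12|F_n|_n$, which closes the induction.

The function $Z=Z_{n_*}$ does not depend on the choice of $x$. On $J$ it satisfies
$$\|Z\|\le C/\tau,\qquad\|F(Z)\|\le Ce^{-c\tau}\beta. \tag{9}$$

**Step 5: an almost invariant subspace.** In the moving frame the propagator $\mathcal U$ solves $\mathcal U'=A\,\mathcal U$, where $A=-i\tau D-S$ is skew-Hermitian on $J$. Let $\Pi$ be the orthogonal projection onto the range of $G=\binom1Z$. Then $\|\Pi-P(0)\|\le\|Z\|$. Direct multiplication gives
$$G'-AG=G\,(i\tau h_--\widetilde WZ)+\binom0{F(Z)}.$$

The matrix $\mathcal E=\Pi'-[A,\Pi]$ is Hermitian and off-diagonal with respect to $\Pi$. From $\Pi G=G$ we get $\mathcal EG=(1-\Pi)(G'-AG)$. Since $\|Gu\|\ge\|u\|$, it follows that $\|\mathcal E\|=\|\mathcal E\Pi\|\le\|F(Z)\|$.

Now $(\mathcal U^*\Pi\,\mathcal U)'=\mathcal U^*\mathcal E\,\mathcal U$, so
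$$\|\mathcal UP(0)\mathcal U^*-P(0)\|\le2\max_J\|Z\|+\int_J\|F(Z)\|.$$
Insert (9) and conjugate by $\Omega$. ∎

## 6. Theorem 3: the lower bound

We construct a level that passes through $N$ well-separated avoided crossings. We use two published facts.

* **Quadratic eigenvalue perturbation [15].** Let $A_1,A_2$ be Hermitian matrices whose spectra are at distance at least $d>0$. Adding off-diagonal blocks $B,B^*$ to $A_1\oplus A_2$ changes each ordered eigenvalue by at most $\|B\|^2/d$.
* **The Landau–Zener formula [22].** For $\tau>0$, the equation $iu'=\tau(\pm y\sigma_z+\sigma_x)u$ has a unit solution with $|u_2(y)|^2\to0$ as $y\to-\infty$ and $|u_2(y)|^2\to1-e^{-\pi\tau}$ as $y\to+\infty$.

Let $N$ be large and even. Put
$$L=N^{11},\qquad\ell=N^4,\qquad x_j=(j+\tfrac12)L.$$
On $\mathbb C^{N+1}$, with basis $e_0,\dots,e_N$, define the symmetric tridiagonal matrix $h(x)$ by
$$h_{jj}=d_j(x)=(-1)^j(x-jL),\qquad h_{j,j+1}=h_{j+1,j}=1.$$
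It is affine in $x$, and $\|h'\|=1$.

**Lemma 11.** *For all $x\ge0$, the eigenvalue $E_{N/2}$ of $h(x)$ is at distance at least $1$ from the others. Up to phases, its unit eigenvector is $e_0+O(1/L)$ at $x=0$ and $e_N+O(1/L)$ at $x=NL$.*

*Proof.* Let $x\in[jL,(j+1)L]$ with $0\le j<N$. Then $(-1)^jd_k\in[0,L]$ for $k\in\{j,j+1\}$, while $(-1)^jd_k\notin(-L,2L)$ for all other $k$.

Remove the couplings between $\{j,j+1\}$ and the other indices. They form an off-diagonal block of norm at most $1$. The resulting $2\times2$ block has eigenvalues
$$(-1)^jL/2\pm\sqrt{(x-x_j)^2+1}.$$
These differ by at least $2$. By Weyl's inequality they are at distance at least $L-3$ from the spectrum of the other block.

The number of eigenvalues below them equals the number of negative $d_k$ with $k\notin\{j,j+1\}$. This is $N/2$ for even $j$ and $N/2-1$ for odd $j$. In both cases the eigenvalue with index $N/2$ belongs to the $2\times2$ block. Restoring the couplings leaves it a gap of at least $2-2/(L-3)\ge1$.

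At $x=0$, the entry $d_0$ is at distance at least $L$ from all other diagonal entries, and exactly $N/2$ of them lie below it. The same is true of $d_N$ for $x\ge NL$. The off-diagonal part of $h$ has norm at most $2$, so the remaining assertions follow. ∎

**Lemma 12.** *Let $0<\tau\le(\log N)/(2\pi)$, $i\phi'=\tau h\phi$ and $\phi(0)=e_0$. Then*
$$|\phi_N(NL)|^2=(1-e^{-\pi\tau})^N+O(1/N)=O(1/N).$$

*Proof.* Set $\phi_k=0$ for $k\notin\{0,\dots,N\}$. Put $n_j=\sum_{k>j}|\phi_k|^2$, so that $n_{-1}=1$ and $n_N=0$.

*Away from the $j$-th crossing.* Let $\rho_{k,l}=\bar\phi_k\phi_l$. For $0\le k,l\le N$,
$$\rho_{k,l}'=i\tau\bigl[(d_k-d_l)\rho_{k,l}+\rho_{k-1,l}+\rho_{k+1,l}-\rho_{k,l-1}-\rho_{k,l+1}\bigr]. \tag{10}$$
For $0\le j<N$ this gives $n_j'=2\tau\operatorname{Im}\rho_{j+1,j}$. Since $d_{j+1}-d_j=-2(-1)^j(x-x_j)$, the real part of (10) for $(k,l)=(j+1,j)$ gives
$$(-1)^j(x-x_j)\,n_j'=\operatorname{Re}\rho_{j+1,j}'+\tau\operatorname{Im}(\rho_{j+2,j}-\rho_{j+1,j-1}). \tag{11}$$
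Since $d_{k+2}-d_k=\pm2L$ is constant, (10) also gives
$$\tau\rho_{k+2,k}=\pm\frac i{2L}\rho_{k+2,k}'+O(\tau/L).$$
Thus $(x-x_j)n_j'=B_j'+O(\tau/L)$ for a function $B_j$ with $|B_j|\le2$.

Divide by $x-x_j$ and integrate by parts. Between any two points of $[0,x_j-\ell]$, or any two points of $[x_j+\ell,NL]$, the change in $n_j$ is
$$O\bigl(1/\ell+\tau L^{-1}\log(NL)\bigr)=O(N^{-4}). \tag{12}$$

*Near the $j$-th crossing.* Let $y=x-x_j\in[-\ell,\ell]$. Multiply $\phi$ by a scalar phase so as to subtract $(-1)^jL/2$ from $h$. Write $u=(\phi_j,\phi_{j+1})$ and $z=(\phi_{j-1},\phi_{j+2})$, and put $h_{\rm LZ}=(-1)^jy\sigma_z+\sigma_x$. Then
$$iu'=\tau h_{\rm LZ}u+\tau z,\qquad iz'=-2(-1)^j\tau Lz+O(\tau\ell).$$
So $\tilde u=u+(-1)^jz/(2L)$ satisfies $i\tilde u'=\tau h_{\rm LZ}\tilde u+O(\tau\ell/L)$. Let $\Theta$ be the Landau–Zener propagator from $-\ell$ to $\ell$. Duhamel's formula gives
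$$u(\ell)=\Theta u(-\ell)+O\bigl((1+\tau\ell^2)/L\bigr)=\Theta u(-\ell)+O(N^{-2}). \tag{13}$$

For the exact two-level equation, (11) holds without its last term. The population of the second level therefore changes by $O(1/\ell)$ on each half-line $\pm y\ge\ell$, uniformly in $\tau$. In particular, at $y=-\ell$ the solution in the Landau–Zener formula equals $(1,0)+O(\ell^{-1/2})$ up to a phase. Hence
$$|\Theta_{21}|^2=1-e^{-\pi\tau}+O(N^{-2}). \tag{14}$$

*Combining the crossings.* Put $p_j=n_j(x_j+\ell)$ and $p_{-1}=1$. By (12), at $x=x_j-\ell$ we have
$$|\phi_{j+1}|^2\le n_j=O(N^{-4}),\qquad|\phi_j|^2=n_{j-1}-n_j=p_{j-1}+O(N^{-4}).$$
At $x=x_j+\ell$ we have $n_{j+1}=O(N^{-4})$, so $p_j=|\phi_{j+1}|^2+O(N^{-4})$. Now (13) and (14) give
$$p_j=(1-e^{-\pi\tau})\,p_{j-1}+O(N^{-2}).$$
Iterate this $N$ times, and apply (12) to $n_{N-1}=|\phi_N|^2$. This proves the first equality of the lemma. The second follows from $e^{-\pi\tau}\ge N^{-1/2}$. ∎

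**Completion of the proof of Theorem 3.** Let $g\le N^{-12}$ and $H(s)=g\,h(s/g)$. By Lemma 11, $H\in\mathcal C(g,N/2)$. In the variable $x=s/g$, its evolution is that of Lemma 12 with $\tau=Tg^2$. At $s_1=gN^{12}\le1$, the two lemmas give
$$\|P_{N/2}(s_1)U_T(s_1)P_{N/2}(0)\|^2\le C/N\qquad\text{for all }0<T\le\frac{\log N}{2\pi g^2}.$$
Taking $g=N^{-12}$ proves the last assertion of the theorem.

For general $g$ and $m$, put $n=\min\{m+1,1/g\}$. If $n$ exceeds a large constant, let $N$ be the largest even integer not exceeding $n^{1/12}$. Adjoin $m-N/2$ decoupled constant levels far below the spectrum. The resulting path lies in $\mathcal C(g,m)$ and shows that $T_*\ge cg^{-2}\log n$.

Theorem 2(b), with $\gamma\equiv g$, $\lambda=1$ and $m$ such levels adjoined, gives $T_*\ge1/(60\varepsilon g^2)$. This also covers the case of bounded $n$. Together these two bounds give the lower bound in Theorem 3. ∎

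## References

1. T. Albash, D. A. Lidar, *Adiabatic quantum computation*, Rev. Mod. Phys. 90 (2018), 015002.
2. J. E. Avron, A. Elgart, *Adiabatic theorem without a gap condition*, Commun. Math. Phys. 203 (1999), 445–463.
3. H.-T. Chiang, G. Xu, R. D. Somma, *Improved bounds for eigenpath traversal*, Phys. Rev. A 89 (2014), 012314.
4. J. Cunningham, *An $O(g^{-2}\log(g^{-1}))$ bound on the time complexity of adiabatic ground-state tracking*, arXiv:2612.04827 (2026).
5. J. Cunningham, J. Roland, *Alternative adiabatic quantum dynamics with algorithmic applications*, arXiv:2605.30110 (2026).
6. W. van Dam, M. Mosca, U. Vazirani, *How powerful is adiabatic quantum computation?*, Proc. 42nd FOCS (2001), 279–287.
7. A. Elgart, G. A. Hagedorn, *A note on the switching adiabatic theorem*, J. Math. Phys. 53 (2012), 102202.
8. E. Farhi, J. Goldstone, S. Gutmann, M. Sipser, *Quantum computation by adiabatic evolution*, arXiv:quant-ph/0001106 (2000).
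9. G. Glaeser, *Racine carrée d'une fonction différentiable*, Ann. Inst. Fourier 13 (1963), 203–210.
10. X. Guo, D. An, *Improved gap dependence in adiabatic state preparation by adaptive schedule*, arXiv:2512.10329 (2025).
11. M. Han, S. Choi, *Bounds on adiabatic path geometry from the width class of the gap profile*, arXiv:2609.39286 (2026).
12. S. Jansen, M.-B. Ruskai, R. Seiler, *Bounds for the adiabatic approximation with applications to quantum computation*, J. Math. Phys. 48 (2007), 102111.
13. A. Joye, C.-E. Pfister, *Superadiabatic evolution and adiabatic transition probability between two non-degenerate levels isolated in the spectrum*, J. Math. Phys. 34 (1993), 454–479.
14. T. Kato, *On the adiabatic theorem of quantum mechanics*, J. Phys. Soc. Japan 5 (1950), 435–439.
15. C.-K. Li, R.-C. Li, *A note on eigenvalues of perturbed Hermitian matrices*, Linear Algebra Appl. 395 (2005), 183–190.
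16. K.-P. Marzlin, B. C. Sanders, *Inconsistency in the application of the adiabatic theorem*, Phys. Rev. Lett. 93 (2004), 160408.
17. A. I. Neishtadt, *The separation of motions in systems with rapidly rotating phase*, J. Appl. Math. Mech. 48 (1984), 133–139.
18. G. Nenciu, *Linear adiabatic theory. Exponential estimates*, Commun. Math. Phys. 152 (1993), 479–496.
19. J. Roland, N. J. Cerf, *Quantum search by local adiabatic evolution*, Phys. Rev. A 65 (2002), 042308.
20. J. Schmid, *Adiabatic theorems with and without spectral gap condition for non-semisimple spectral values*, arXiv preprint (January 2014).
21. S. Teufel, *A note on the adiabatic theorem without gap condition*, Lett. Math. Phys. 58 (2001), 261–266.
22. C. Zener, *Non-adiabatic crossing of energy levels*, Proc. R. Soc. Lond. A 137 (1932), 696–702.
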